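\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title[Singular foliations without Lie $\infty$-algebroids]
{Singular Foliations without Lie $\infty$-Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

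\keywords{Singular foliations, Lie $\infty$-algebroids, almost Lie algebroids,
nonholonomic reduction, Lie--Rinehart algebras.}
\subjclass[2020]{53C12, 53D17, 17B66, 58A50}

\begin{abstract}
We show that a smooth singular foliation need not be induced by a Lie
$\infty$-algebroid with components of finite rank, even locally and even if
infinitely many components are allowed. This settles the smooth case of an
existence question of Laurent-Gengoux, Lavau and Strobl. For analytic singular
foliations in dimension $d\ge2$, where such algebroids are known to exist
locally, we prove that $d-1$ components always suffice and that $d-2$ can be
necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular foliation is a locally finitely generated module of vector fields
closed under the Lie bracket (see \cite{AS,LLR} and references therein). To do
differential geometry with such a module, one tries to replace it by vector
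bundles equipped with brackets. The first candidate is a Lie algebroid, and
Androulidakis and Zambon \cite{AZ} asked whether one can always be found
locally. An obstruction to the existence of a Lie algebroid of minimal rank was
given in \cite{LLS}, while Lie algebroids for the vector fields vanishing to a
given order at a point have recently been constructed in \cite{DHKQ}.

Laurent-Gengoux, Lavau and Strobl \cite[Introduction]{LLS} argued that a more
important question is whether a given singular foliation is induced by a
\emph{Lie $\infty$-algebroid}, that is, by a sequence of vector bundles
$E_{-1},E_{-2},\dots$ on which the Jacobi identity holds up to coherent
homotopies. They proved that it is, provided that the foliation has a resolution
by vector bundles. For analytic foliations in dimension $d$ such a resolution
exists locally, and they obtain a Lie $\infty$-algebroid with at most $d+1$
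components. Laurent-Gengoux and Louis \cite{LL} removed the hypothesis at the
price of admitting modules of infinite rank. For vector bundles of finite rank,
the general smooth case was left open. The absence of a resolution is not itself
an obstruction, since the complex underlying a Lie $\infty$-algebroid need not
be exact (cf.\ Example \ref{ex:line}).

A related question arises in nonholonomic mechanics. Grabowski, de Le\'on, Marrero
and Mart\'{\i}n de Diego \cite{GLMM} encode a linear constraint $D\subset E$ in
the bracket obtained by projecting the bracket of $E$ onto $D$. They treat the
result as an algebroid in its own right, although the Jacobi identity is lost,
and they show that for a trivial anchor the identity can always be restored by
enlarging the bundle. The same projection produces the first of the arrows
$$
\text{Lie $\infty$-algebroid}\ \xrightarrow{\ \text{projection}\ }\
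\text{almost Lie algebroid}\ \xrightarrow{\ \text{anchor}\ }\
\text{singular foliation}\,.
$$
One may thus regard the generators of a foliation as a constraint inside an
unknown Lie $\infty$-algebroid, and ask what the projected bracket remembers of
the identities satisfied there.

It remembers enough to give a negative answer. We construct a smooth singular
foliation with three generators, in any dimension $d\ge3$, which is not induced
near the origin by any Lie $\infty$-algebroid. We also determine, up to one, the
number of components required in the analytic case: $d-1$ always suffice for
$d\ge2$, and an explicit polynomial foliation needs exactly $d-2$. Thus each
additional level of homotopies produces new singular foliations, and all levels
together still do not produce all of them. The negative results apply in
particular to Lie algebroids, but our subject is the higher brackets. We do not
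know whether there is a smooth counterexample in the plane, nor whether $d-1$
components are ever necessary for $d\ge3$.

Section 2 collects the definitions and the existence theorem of \cite{LL}. In
Section 3 we apply the nonholonomic reduction to Lie $\infty$-algebroids.
Section 4 contains the main result, Theorem \ref{th:main}. The upper and lower
bounds for analytic foliations are proved in Sections 5 and 6, and two examples
close the paper.

\section{Singular foliations and general algebroids}

All vector bundles have finite rank. A \emph{singular foliation} on a smooth or
analytic manifold $M$ is a locally finitely generated sheaf of modules $\cF$ of
vector fields with $[\cF,\cF]\subset\cF$. A \emph{quasi-Lie algebroid}
\cite{GLMM} is a vector bundle $E\to M$ with an anchor $\rho:E\to TM$ and a
skew-symmetric bracket of sections such that
$$[a,fb]=f[a,b]+\rho(a)(f)\,b\,.$$
It is an \emph{almost Lie algebroid} (cf.\ \cite{GJ}) if
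$\rho[a,b]=[\rho(a),\rho(b)]$. In this case the Jacobiator
$$\Jac(a,b,c)=[a,[b,c]]+[b,[c,a]]+[c,[a,b]]$$
is a skew-symmetric tensor, and the image sheaf of $\rho$ is a singular
foliation, said to be \emph{induced} by $E$.

A \emph{Lie $\infty$-algebroid} is a finite or infinite sequence of vector
bundles $E_{-1},E_{-2},\dots$ together with a vector field $Q$ of degree one,
$Q^2=0$, on the graded manifold which they define \cite{Vo,LLS}. Take local
frames $e_b$ and dual graded-commutative coordinates $\xi^b$, those on $E_{-i}$
having degree $i$. Then
\begin{equation}\label{Q}
Q=\sum_{\deg\xi^a=1}\xi^a\rho(e_a)+\sum_bQ^b\,\partial_{\xi^b}\,,
\end{equation}
where $\rho:E_{-1}\to TM$ is the anchor and $Q^b$ is a polynomial in $\xi$ of
degree $\deg\xi^b+1$. The linear, quadratic, \dots\ parts of the $Q^b$ define
brackets $\ell_1,\ell_2,\dots$, and $Q^2=0$ expresses the higher Jacobi
identities. The induced foliation is again the image of $\rho$. If $E_{-i}=0$
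for $i>k$, we speak of a \emph{Lie $k$-algebroid}; for $k=1$ this is a Lie
algebroid.

A \emph{Lie--Rinehart algebra} over a commutative algebra $\cO$ is an
$\cO$-module, not necessarily projective, with a bracket and an anchor obeying
the axioms of a Lie algebroid. Our positive results use the following theorem.

\begin{theorem}[\cite{LL}]\label{th:LL}
Let $\cA$ be a Lie--Rinehart algebra over a commutative unital algebra $\cO$
over $\R$ or $\C$, and let
$\cdots\to\mathcal E_{-2}\to\mathcal E_{-1}\xrightarrow{\pi}\cA\to0$ be a
resolution by free $\cO$-modules. Then the modules $\mathcal E_{-i}$ carry the
brackets of a Lie $\infty$-algebroid over $\cO$, with $\ell_1$ the differential
of the resolution and with anchor $\rho_{\cA}\circ\pi$.
\end{theorem}

If the resolution has $k$ terms of finite rank, the structure is given by
finitely many elements of $\cO$ satisfying finitely many identities. When $\cO$
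is a ring of germs, it is therefore a Lie $k$-algebroid on a neighbourhood of
the point.

\section{The nonholonomic reduction of Lie $\infty$-algebroids}

Let $E=D\oplus D^\perp$ be a decomposition of a quasi-Lie algebroid and let
$P:E\to D$ be the projection. The \emph{nonholonomic reduction} of \cite{GLMM}
is the quasi-Lie algebroid $D$ with the restricted anchor and the bracket
$P[a,b]$. In the coordinates of \eqref{Q}, one sets the variables dual to
$D^\perp$ equal to zero and discards the corresponding components of $Q$. In
this form the procedure makes sense for graded bundles as well. The following
notion records what is then left of the Jacobi identity.

\begin{definition}
A smooth almost Lie algebroid $E$ has \emph{finite defect} if there is a
finitely generated submodule $K\subset\Sec(E)$ such that
\begin{equation}\label{K}
\rho(K)=0,\qquad[\Sec(E),K]\subset K,\qquad
\Jac(a,b,c)\in K\quad\text{for all }a,b,c\,.
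\end{equation}
\end{definition}

This property passes to open subsets, by restricting the generators of $K$.

\begin{lemma}\label{le:defect}
The reduction of a smooth Lie $\infty$-algebroid to $E_{-1}$ along
$\bigoplus_{i\ge2}E_{-i}$ is an almost Lie algebroid of finite defect which
induces the same foliation.
\end{lemma}

\begin{proof}
The reduced bracket is $\ell_2$. Put $K=\ell_1(\Sec E_{-2})$, a finitely
generated module. The equation $Q^2=0$ on functions on $M$ says that $\rho$
preserves brackets and that $\rho(K)=0$. On the coordinates of degree one it
gives
$$[a,\ell_1(c')]=\pm\ell_1\ell_2(a,c'),\qquad
\Jac(a,b,c)=\pm\ell_1\ell_3(a,b,c)$$
for $a,b,c\in\Sec(E_{-1})$ and $c'\in\Sec(E_{-2})$. This proves \eqref{K}.
\end{proof}

A second reduction brings us down to a chosen set of generators.

\begin{lemma}\label{le:P}
Let $D$ and $E$ be smooth almost Lie algebroids inducing the same foliation, and
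let the anchor of $D$ be injective over an open set $\Omega$. There are bundle
maps $j:D\to E$ and $P:E\to D$ compatible with the anchors, and the equalities
\begin{equation}\label{P}
P\circ j=\mathrm{id},\qquad P[a,b]=[Pa,Pb],\qquad Pc=0\ \text{ if }\rho(c)=0,
\end{equation}
for sections $a,b,c$ of $E$, hold to infinite order at every point of
$\overline\Omega$.
\end{lemma}

\begin{proof}
Define $j$ and $P$ on local frames and glue by a partition of unity. The two
sides of each equality have the same anchor, so they agree on $\Omega$. By
continuity, all their derivatives agree on $\overline\Omega$.
\end{proof}

In particular $[a,b]=P[ja,jb]$ there. Along $\overline\Omega$, the algebroid $D$
is thus a nonholonomic reduction of every almost Lie algebroid with the same
foliation.

\section{A singular foliation without Lie $\infty$-algebroids}

We begin with a vector field in the plane $(x,y)$ for which a separatrix of a
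saddle comes out of a focus. Let $\alpha$ be a smooth function such that
$\alpha(x)=x+3$ for $x\le-2$, $\alpha>0$ on $[-2,-1]$, and $\alpha(x)=-x$ for
$x\ge-1$. Let $(r,\vartheta)$ be polar coordinates centred at $q=(-3,0)$, and
let $\chi(r)$ be smooth, equal to $1$ near $r=0$ and to $0$ for $r\ge1$. Put
$$X=\alpha(x)\partial_x+y\partial_y+\chi(r)\partial_\vartheta\,.$$
Then
$$X=-x\partial_x+y\partial_y\quad\text{for }x\ge-1,\qquad
X=r\partial_r+\chi(r)\partial_\vartheta\quad\text{for }r\le1\,.$$
The rectangle $B=[-4,0]\times[-1,1]$ is invariant under the backward flow of
$X$. The backward orbit of every point of $B$ with $x<0$ enters the disc
$r\le1$ and then converges exponentially to $q$.

We write $C^\infty(B)$ for the ring of restrictions to $B$ of smooth functions.
The field $X$ acts on this ring, and its elements have well-defined Taylor
series at the origin.

\begin{lemma}\label{le:ideal}
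Let $J\subset C^\infty(B)$ be a finitely generated ideal with $X(J)\subset J$.
If the Taylor series at the origin of every element of $J$ is divisible by $y$,
then $J=0$.
\end{lemma}

\begin{proof}
Let $f$ be a column of generators. Then $Xf=Cf$ for a smooth, hence bounded,
matrix $C$. If $\phi_t$ is the flow of $X$, Gronwall's inequality gives a
constant $c$ such that
\begin{equation}\label{Gr}
|f(p)|\le e^{c|t|}\,|f(\phi_t(p))|
\end{equation}
along every orbit segment contained in $B$.

The function $f(x,0)$ is flat at $x=0$, and $\phi_t(-1,0)=(-e^{-t},0)$ for
$t\ge0$. Letting $t\to+\infty$ in \eqref{Gr}, we get $f(-1,0)=0$. By \eqref{Gr}
again, $f$ vanishes on the backward orbit of $(-1,0)$. This orbit spirals into
$q$, so it meets each ray issuing from $q$ in points accumulating at $q$. Hence
$f$ is flat at $q$ along each ray, and its Taylor series at $q$ is zero.

For $p\in B$ with $x<0$ it follows that $f(\phi_t(p))$ decays faster than any
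exponential as $t\to-\infty$. So $f(p)=0$ by \eqref{Gr}, and $f=0$ by
continuity.
\end{proof}

Consider now $\R^d$, $d\ge3$, with coordinates $(x,y,z_1,\dots,z_{d-2})$. We
extend $X$ trivially and identify $B$ with $B\times\{0\}$. On
$\Omega=\{x>0,\ y>0\}$ put $s=xy$ and
$$W=s^2e^{-1/s}\,x\partial_x,\qquad V=\exp(-e^{1/s})\,\partial_{z_1}\,.$$
Extended by zero, these are smooth vector fields, flat at all points outside
$\Omega$. On $\Omega$ we have $X(s)=0$ and $W(s)=s^3e^{-1/s}$, whence
\begin{equation}\label{rel}
[X,W]=0,\qquad[X,V]=0,\qquad[W,V]=xy\,V
\end{equation}
on $\R^d$. Let $\cF_0$ be the singular foliation generated by $X,W,V$. The
relations \eqref{rel} define an almost Lie algebroid $D=\R^d\times\R^3$ which
induces $\cF_0$ and whose anchor is injective over $\Omega$. We denote its basic
sections by $e_X,e_W,e_V$.

\begin{proposition}\label{pr:model}
No almost Lie algebroid of finite defect induces $\cF_0$ on a neighbourhood of
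$B$.
\end{proposition}

\begin{proof}
Suppose that $E$ is such an algebroid. Take $K$ as in \eqref{K} and $j,P$ as in
Lemma \ref{le:P}. Write
$$Pa=\theta(a)e_X+\mu(a)e_W+\nu(a)e_V,\qquad e=j(e_X)\,.$$
In any relation $f_1X+f_2W+f_3V=0$ we have $f_1=0$. Indeed, the three fields are
independent on $\Omega$, while outside $\Omega$ we have $W=V=0$, and the zeros
of $X$ are nowhere dense. Consequently $\theta(e)=1$, and the sections of the
subbundle $E'=\ker\theta$ are exactly the sections whose anchors are
combinations of $W$ and $V$. In particular $K\subset\Sec(E')$, and by
\eqref{rel} the module $\Sec(E')$ is closed under the bracket and under
$\nabla=[e,\cdot\,]$.

The anchor of $E'$ vanishes on $B$. The bracket therefore restricts to a
$C^\infty(B)$-bilinear operation on the free module $M_1=\Sec(E'|_B)$. Since $X$
is tangent to the plane of $B$, the operator $\nabla$ restricts to $M_1$ as
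well. Let $K_B$ be the restriction of $K$, and define a decreasing sequence of
submodules by
$$M_{N+1}=K_B+[M_1,M_N]\,.$$
They are finitely generated, by bilinearity. According to \eqref{K},
$$\nabla K_B\subset K_B,\qquad
\nabla[a,b]-[\nabla a,b]-[a,\nabla b]\in K_B\,,$$
so $\nabla M_N\subset M_N$ by induction.

Let $\Lambda$ be the localization of $\R[[x,y]]$ at the prime ideal $(y)$. It is
a discrete valuation ring, and Taylor expansion at the origin gives a
homomorphism $C^\infty(B)\to\Lambda$. Let $\widehat M_N$ be the span of $M_N$ in
the free module $\widehat M_1=M_1\otimes\Lambda$. We examine the sequence
$\widehat M_N$ in two ways.

First, choose a frame of $E'|_B$, write $\nabla=X+\Gamma$, and let $A$ be a
matrix whose columns generate $M_N$. The invariance of $M_N$ means that
$X(A)=AC-\Gamma A$ for some matrix $C$. Hence, for each $i$, the ideal generated
by the $i\times i$ minors of $A$ is invariant under $X$. By Lemma
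\ref{le:ideal}, it is either zero or generates the unit ideal of $\Lambda$. The
Smith normal form of $A$ over $\Lambda$ has therefore only units and zeros on
the diagonal, so $\widehat M_N$ is a direct summand of $\widehat M_1$. A
decreasing sequence of direct summands of a free $\Lambda$-module of finite rank
is eventually constant.

Second, let $\mathfrak a=\Lambda e_W\oplus\Lambda e_V$ be the Lie algebra over
$\Lambda$ with $[e_W,e_V]=xy\,e_V$. The origin belongs to $\overline\Omega$, so
we may take Taylor series in \eqref{P} and then put $z=0$. The terms involving
derivatives along $W$ and $V$ disappear, since these fields are flat at the
origin. Thus $P$ induces a $\Lambda$-linear map
$\widehat P:\widehat M_1\to\mathfrak a$ which preserves brackets and kills
$K_B$. It is onto, because $j(e_W)$ and $j(e_V)$ are sections of $E'$. As $x$ is
a unit in $\Lambda$, we obtain
$$\widehat P(\widehat M_N)=\Lambda\,y^{N-1}e_V\qquad(N\ge2)\,.$$
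This sequence is strictly decreasing, a contradiction.
\end{proof}

To make the obstruction local, we let copies of $\cF_0$ accumulate at a point.
In \cite{AZ} a similar patching is performed with pieces going to infinity.

\begin{theorem}\label{th:main}
For every $d\ge3$ there is a smooth singular foliation on $\R^d$, generated by
three compactly supported vector fields, which is not induced by a Lie
$\infty$-algebroid on any neighbourhood of the origin.
\end{theorem}

\begin{proof}
Denote $X,W,V$ by $Y_1,Y_2,Y_3$ and write $[Y_i,Y_l]=\sum_pc_{il}^pY_p$. Let
$\psi$ be a compactly supported smooth function equal to $1$ near $B$. For
$\varepsilon>0$, the fields $Y_i'=\varepsilon\psi Y_i$ generate $\cF_0$ near $B$
and satisfy
$$[Y_i',Y_l']=\varepsilon\Big(Y_i(\psi)Y_l'-Y_l(\psi)Y_i'
+\psi\sum_pc_{il}^pY_p'\Big)\,.$$
Choose pairwise disjoint closed balls $B_m$, not containing the origin and
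converging to it. Transport these fields and structure functions by a similarity
which takes the support of $\psi$ into the interior of $B_m$. Choose
$\varepsilon=\varepsilon_m$ so small that all the transported objects have
$C^m$-norm at most $2^{-m}$.

The sums over $m$ converge in the $C^\infty$ topology. They give three vector
fields with smooth structure functions, hence a singular foliation. Every
neighbourhood of the origin contains some $B_m$, so Lemma \ref{le:defect} and
Proposition \ref{pr:model} apply.
\end{proof}

The number of generators is optimal. A foliation with at most two generators is
induced by an almost Lie algebroid of rank at most two, whose Jacobiator
vanishes by skew-symmetry.

\section{Singular foliations of analytic type}

For analytic foliations the question is how many components are needed. As in
\cite[Section 4]{GLMM}, we gain by enlarging the given object. Instead of
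resolving the foliation itself, we resolve a Lie--Rinehart algebra which maps
onto it.

\begin{theorem}\label{th:upper}
Every real analytic or holomorphic singular foliation in dimension $d\ge2$ is
locally induced by a Lie $(d-1)$-algebroid. In particular, on a surface it is
locally induced by a Lie algebroid.
\end{theorem}

\begin{proof}
Let $\cO$ be the ring of analytic germs at $0\in\K^d$, $\K=\R$ or $\C$, let
$\fm$ be its maximal ideal, and let $T\supset\cF$ be the module of germs of
vector fields. We may assume $\cF\neq0$. It suffices to find a finitely
generated Lie--Rinehart algebra $\cA$ of depth at least two whose anchor has
image $\cF$. Indeed, by the Auslander--Buchsbaum formula (see \cite{BH}) such an
$\cA$ has a resolution by at most $d-1$ free modules of finite rank, and Theorem
\ref{th:LL} applies. We will use twice that the kernel of a map from a module of
depth $\ge2$ to a module of depth $\ge1$ has depth $\ge2$.

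Put
$$\cG=\{Y\in T:\ \fm^lY\subset\cF\text{ for some }l\}\,,$$
and fix $l$ with $\fm^l\cG\subset\cF$. The identity
$$fg[Y,Y']=[fY,gY']-fY(g)Y'+gY'(f)Y,\qquad f,g\in\fm^l,$$
shows that $\cG$ is involutive. No nonzero element of $T/\cG$ is killed by
$\fm$, so $\cG$ has depth $\ge2$.

Suppose that some $Y\in\cF$ does not vanish at $0$, and choose a coordinate $s$
with $Y(s)(0)\ne0$. The annihilator of $\cG/\cF$ is invariant under $Y$ and
contains $s^l$, so it contains the unit $Y^l(s^l)$. In this case $\cA=\cG=\cF$
will do.

Suppose now that $\cF\subset\fm T$. By the Artin--Rees lemma there is $N$ with
$\cG\cap\fm^NT\subset\cF$. Each $Y\in\cF$ induces a derivation $\bar Y$ of
$\cO_N=\cO/\fm^N$, and these derivations form a finite-dimensional Lie algebra
$\mathfrak b$ over $\K$. The Lie--Rinehart algebra
$\cG'=\cG\ltimes(\cO\otimes_\K\mathfrak b)$ acts on the free $\cO$-module
$H=\cO\otimes_\K\cO_N$, an element $g=(Y,\sum_if_i\otimes\bar Y_i)$ acting as
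$$Y\otimes1+\sum_if_i\otimes\bar Y_i\,.$$
Let $H_0$ be the kernel of the multiplication $H\to\cO_N$. If $Y\in\cF$, then
$(Y,1\otimes\bar Y)$ preserves $H_0$. Conversely, let $g$ preserve $H_0$.
Applying it to $s\otimes1-1\otimes s$ for all coordinates $s$, we get
$$Y-\sum_if_iY_i\in\cG\cap\fm^NT\subset\cF\,.$$
Thus the anchors of the elements preserving $H_0$ form exactly $\cF$.

Choose a linear map $u:\cO^p\to H$ with image $H_0$, and put
$$\cA=\{(g,C)\in\cG'\ltimes\mathfrak{gl}_p(\cO):\ g\circ u=u\circ(Y+C)\}\,,$$
where $Y$ is the anchor of $g$, acting componentwise on $\cO^p$. This is a
Lie--Rinehart subalgebra. An element $g$ occurs in it if and only if $g$
preserves $H_0$, so the anchor of $\cA$ has image $\cF$. Finally, $\cA$ is the
kernel of the $\cO$-linear map $(g,C)\mapsto g\circ u-u\circ(Y+C)$ from a module
of depth $\ge2$ to the free module $\operatorname{Hom}_{\cO}(\cO^p,H)$. Hence it
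has depth $\ge2$.
\end{proof}

\section{Polynomial foliations requiring many components}

On $\R^{n+2}$, with coordinates $(x_1,\dots,x_n,u,v)$, consider the vector field
$$Z_0=v(v-u)\,\partial_v+u(v-u+uv)(u\partial_u+v\partial_v)\,.$$
Together with the fields $x_i\partial_u$ and $x_i\partial_v$, it generates a
singular foliation $\cF_n$. We will show that $\cF_n$ requires $n$ components. A
shorter algebroid would have few symmetries in the direction transverse to
$Z_0$, whereas $Z_0$ has been chosen so as to force many.

We first bound the symmetries. Let $F\supset\C$ be a field, and put
$R=F[[x_1,\dots,x_n]]$ and $S=R[[h]]$. Let $\xi^b$ be finitely many graded
variables of degrees between $1$ and $k$. Denote by $\cX^j=\cX_F^j$ the space of
vector fields
$$f\partial_h+\sum_bf^b\partial_{\xi^b},\qquad f,f^b\in S[\xi],$$
of degree $j$. It is a free $S$-module of finite rank, and it is zero for
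$j<-k$. We write $(x)$ for the ideal generated by $x_1,\dots,x_n$.

\begin{lemma}\label{le:finite}
Let $Q\in\cX^1$ satisfy $Q^2=0$ and $Q(h)=\sum_a\rho_a\xi^a$, where the $\rho_a$
generate the ideal $(x)$ of $S$. If $k<n$, then the series
$$\delta(h)|_{x=0}\in F[[h]],\qquad\delta\in\cX^0,\quad[Q,\delta]=0,$$
form a finite-dimensional vector space over $F$.
\end{lemma}

\begin{proof}
Put $\mathrm d=[Q,\cdot\,]$. For $I\subset\{1,\dots,n\}$, define $\cX_I^j$ as
above, with $R$ replaced by $R[x_i^{-1}:i\in I]$.

\emph{Step 1. If $I\ne\emptyset$, every closed $\omega\in h\cX_I^j$ belongs to
$\mathrm d(h\cX_I^{j-1})$.} Take $i\in I$, write $x_i=\sum_ac^a\rho_a$, and put
$\iota=x_i^{-1}\sum_ac^a\partial_{\xi^a}$. The field $U=[Q,\iota]$ commutes with
$Q$ and satisfies $U(h)=1$. In a basis, the operator $[U,\cdot\,]$ is therefore
$\partial_h$ plus a matrix. So the equation $[U,\eta]=\omega$ has a unique
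solution vanishing at $h=0$, and this solution lies in $h^2\cX_I^j$. Then
$\mathrm d\eta$ vanishes at $h=0$ and $[U,\mathrm d\eta]=0$, which gives
$\mathrm d\eta=0$ by uniqueness. Hence $\omega=\mathrm d[\iota,\eta]$, and
$[\iota,\eta]\in h^2\cX_I^{j-1}$ because $\iota(h)=0$.

\emph{Step 2. Every closed $\delta\in h\cX^0$ belongs to $\mathrm d\cX^{-1}$.}
Let $C^{p,j}=\bigoplus_{|I|=p}\cX_I^j$, with the \v Cech differential
$\check\partial:C^{p,j}\to C^{p+1,j}$, which commutes with $\mathrm d$. The
complex $C^{\bullet,j}$ is a product of copies of the complex computing the
local cohomology $H^\bullet_{(x)}(R)$. It is thus exact in degrees $p<n$ (see
\cite[Section 3.5]{BH}).

Starting from $\omega_0=\delta$, Step 1 gives successively elements
$\omega_p\in hC^{p,-p}$, $1\le p\le k+1$, with
$\mathrm d\omega_p=\check\partial\omega_{p-1}$. For degree reasons
$\omega_{k+1}=0$, so $\check\partial\omega_k=0$. We now find
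$\eta_p\in C^{p,-p-1}$ such that $\check\partial(\omega_p-\mathrm d\eta_p)=0$,
by descending induction from $\eta_k=0$. Given $\eta_p$, with $1\le p\le k<n$,
exactness provides $\eta_{p-1}$ with
$\omega_p-\mathrm d\eta_p=\check\partial\eta_{p-1}$. Applying $\mathrm d$ gives
the required equation for $p-1$. Since $\check\partial$ is injective on
$C^{0,0}=\cX^0$, we end with $\delta=\mathrm d\eta_0$.

\emph{Step 3.} For $\delta$ as in Step 2 we have $\delta(h)=\eta_0(Qh)\in(x)$.
So the $R$-linear map $\delta\mapsto\delta(h)|_{x=0}$, defined on all closed
elements of $\cX^0$, factors through a submodule of $\cX^0/h\cX^0$. As $R$ is
Noetherian, its image is a finitely generated $R$-module. This image is killed
by $(x)$, so it has finite dimension over $F$.
\end{proof}

The symmetries will come from a standard consequence of Rosenlicht's theorem
\cite{Ro}. That theorem implies that a connected algebraic group acting on an
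irreducible variety, with only constant invariant rational functions, has a
dense open orbit.

\begin{lemma}\label{le:orbit}
Let $G$ be a complex linear algebraic group with Lie algebra $\mathfrak g$, and
let $H$ be a finite-dimensional rational representation of $G$. Let $F\supset\C$
be a field with a derivation $\widetilde Z$ whose field of constants is $\C$. If
$w\in H\otimes F$ and $\widetilde Zw\in(\mathfrak g\otimes F)w$, then
$\Delta w\in(\mathfrak g\otimes F)w$ for every $\C$-linear derivation $\Delta$
of $F$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $N_0\subset H$ be the irreducible
complex variety with generic point $w$, and let $N$ be the closure of $GN_0$.
Every nonempty invariant open subset of $N$ meets $N_0$, and so contains $w$.

In particular, an invariant rational function $f$ on $N$ is defined at $w$, and
$\widetilde Z(f(w))=df_w(\widetilde Zw)=0$. Hence $f(w)\in\C$. So $f$ is
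constant on a dense open subset of $N_0$, and by invariance on $N$. It follows
that $N$ has an open orbit, and this orbit contains $w$. Differentiating the
equations of $N$, we get $\Delta w\in T_wN=(\mathfrak g\otimes F)w$.
\end{proof}

We next construct the field $F$. The substitution $u=y$, $v=ty$ embeds
$\C[[u,v]]$ in the field $L=\C(t)((y))$. It gives $\partial_v=y^{-1}\partial_t$,
$\partial_u=\partial_y-ty^{-1}\partial_t$, and
$$Z_0=yt(t-1)\,Z,\qquad
Z=\partial_t+\Big(\frac{y^2}{t}+\frac{y^3}{t-1}\Big)\partial_y\,.$$
Introduce new variables $z_1,z_2,\dots$ and put
$$z(h)=1+z_1h+z_2h^2+\cdots,\qquad F_0=\C(z_1,z_2,\dots),\qquad
F=F_0(t)((y))\,.$$
The series $y(h)=yz(h)$ is a generic parametrization of a transversal
$t=\mathrm{const}$. Derivations of $F$ will act on power series in $h$ and $x$
coefficientwise. For $j\ge1$, let $\lambda_j$ be the derivation of $F_0$ defined
by $\lambda_jz(h)=z(h)^{j+1}-z(h)$, and let $L_j=y^j(y\partial_y+\lambda_j)$.
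Then $L_j\,y(h)=y(h)^{j+1}$, and consequently $[L_i,L_j]=(j-i)L_{i+j}$. The
prolongation of $Z$ to $F$ is
$$\widetilde Z=\partial_t+\frac1t\,L_1+\frac1{t-1}\,L_2\,.$$
Its constants are transverse differential invariants of $Z$, of the kind studied
in the Galois theory of foliations of Malgrange and Casale \cite{Mal,Ca}.

\begin{lemma}\label{le:const}
The field of constants of $\widetilde Z$ in $F$ is $\C$.
\end{lemma}

\begin{proof}
Let $\widetilde Zf=0$ and write $f=\sum_mf_m$ with $f_m\in F_0(t)y^m$. Then
$$\partial_tf_m+\frac1t\,L_1f_{m-1}+\frac1{t-1}\,L_2f_{m-2}=0\,.$$
Suppose that $f_{m-1}$ and $f_{m-2}$ do not depend on $t$, as is the case for
$m\ll0$. The derivative of a rational function has no residues, so
$L_1f_{m-1}=L_2f_{m-2}=0$, and then $\partial_tf_m=0$. By induction, every $f_m$
is independent of $t$ and is killed by $L_1$ and $L_2$, hence by all $L_j$.

Write $y(h)=\sum_iy_ih^i$. Then $f_m$ belongs to $F_1=\C(y_0,\dots,y_r)$ for
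some $r\ge1$. The components of $L_j$ in the variables $y_0,\dots,y_r$ are the
coefficients of $y(h)^{j+1}$ modulo $h^{r+1}$. These powers span
$F_1[h]/(h^{r+1})$ over $F_1$, since $y(h)$ generates this algebra and is
invertible in it. So all partial derivatives of $f_m$ vanish, and $f\in\C$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $n\ge1$. Near the origin, the polynomial foliation $\cF_n$ on $\R^{n+2}$ is
induced by a Lie $n$-algebroid, but not by any smooth or analytic Lie
$k$-algebroid with $k<n$. The same holds for holomorphic algebroids on
$\C^{n+2}$.
\end{theorem}

\begin{proof}
Let $\cO$ be the ring of analytic germs. The module
$\cO e\oplus(x)\partial_u\oplus(x)\partial_v$ is a Lie--Rinehart algebra with
$\rho(e)=Z_0$: take $e=Z_0+\partial_w$, where $w$ is an additional variable on
which the coefficients do not depend. The Koszul resolution of $(x)$ has $n$
terms, so Theorem \ref{th:LL} gives a Lie $n$-algebroid inducing $\cF_n$.

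Suppose now that a Lie $k$-algebroid with $k<n$ induces $\cF_n$ near the origin.
Taking Taylor series in \eqref{Q}, we obtain a vector field $Q$, $Q^2=0$, with
coefficients in $\C[[u,v]][[x]]\subset L[[x]]$. Over the local ring $L[[x]]$,
the image of its anchor is $L[[x]]Z\oplus(x)\partial_y$.

\emph{Reduction to a transversal.} Choose a section $e$ with $\rho(e)=Z$. The
sections of degree $-1$ whose anchors kill $t$ form a free module $D$
complementary to $e$. In a basis $e_a$ of $D$ we have
$\rho(e_a)=\rho_a\partial_y$, where the $\rho_a$ generate $(x)$. Let $\theta$ be
the coordinate dual to $e$, and let $\xi^b$ now denote all the remaining graded
coordinates. Since $Qt=\theta$, we have $Q\theta=0$, and therefore
$$Q=Q_D+\theta\,(Z+\zeta),\qquad
Q_D=\sum_a\rho_a\xi^a\partial_y+\sum_bQ_D^b\partial_{\xi^b},\qquad
\zeta=\sum_b\zeta^b\partial_{\xi^b},$$
with coefficients in $L[[x]][\xi]$. Here $Q_D$ is the reduction of $Q$ along
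$e$, as in Section 3. The equation $Q^2=0$ becomes
\begin{equation}\label{QD}
Q_D^2=0,\qquad[Z+\zeta,Q_D]=0\,.
\end{equation}

\emph{Passage to a generic parameter.} Let $\tau:L\to F[[h]]$ be the
homomorphism
$$\tau\Big(\sum_mc_m(t)y^m\Big)=\sum_mc_m(t)y^mz(h)^m\,,$$
extended coefficientwise to $L[[x]][\xi]\to S[\xi]$. For $m\ge1$, let $\Delta_m$
be the derivation of $F_0$ with $\Delta_mz(h)=h^mz'(h)$, extended to $F$
termwise with $\Delta_mt=\Delta_my=0$. Then
$$\partial_h\circ\tau=y'(h)\,\tau\circ\partial_y,\qquad
\widetilde Z\circ\tau=\tau\circ Z,\qquad
(\Delta_m-h^m\partial_h)\circ\tau=0\,.$$
The series $y'(h)$ is invertible, so we can define
$$\widehat Q=\sum_a\frac{\tau(\rho_a)}{y'(h)}\,\xi^a\partial_h
+\sum_b\tau(Q_D^b)\,\partial_{\xi^b}\in\cX_F^1,\qquad
\widehat\zeta=\sum_b\tau(\zeta^b)\,\partial_{\xi^b}\in\cX_F^0\,.$$
They satisfy $\widehat Q\circ\tau=\tau\circ Q_D$ and
$\widehat\zeta\circ\tau=\tau\circ\zeta$. For a derivation $\Delta$ of $F$, the
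commutator $[\Delta,\widehat Q]$ is the element of $\cX_F^1$ obtained by
applying $\Delta$ to the coefficients of $\widehat Q$. An element of $\cX_F^j$
which vanishes on the image of $\tau$ kills $y(h)$ and all $\xi^b$, so it is
zero. Together with \eqref{QD}, this gives
\begin{equation}\label{hat}
\widehat Q^2=0,\qquad[\widetilde Z,\widehat Q]=-[\widehat\zeta,\widehat Q],
\qquad[\Delta_m,\widehat Q]=[h^m\partial_h,\widehat Q]\,.
\end{equation}

\emph{Construction of symmetries.} Let $\cV_F\subset\cX_F^0$ consist of the
fields which kill $h$, and let $\fn=(x,h)$. For $r\ge1$, let $G_r$ be the group
of degree-preserving automorphisms of the algebra
$(\C[[x,h]]/\fn^{r+1})[\xi]$ which fix $x$ and $h$. It is a linear algebraic
group with Lie algebra $\cV_\C/\fn^{r+1}\cV_\C$. The elements of
$H_r=\cX_\C^1/\fn^r\cX_\C^1$ are the $\C[x]$-linear derivations of degree one
from this algebra to its quotient by $\fn^r$. So $G_r$ acts linearly on $H_r$ by
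conjugation, and its Lie algebra acts by commutators.

By \eqref{hat} and Lemma \ref{le:const}, Lemma \ref{le:orbit} applies to the
class of $\widehat Q$ in $H_r\otimes F$. Hence, for every $m$ and $r$, the
equation
$$[\Delta_m,\widehat Q]=[\gamma,\widehat Q],\qquad\gamma\in\cV_F,$$
can be solved modulo $\fn^r$. For fixed $m$, the solutions $\gamma$ modulo
$\fn^{r+1}$ form an inverse system of nonempty finite-dimensional affine spaces
over $F$. The images in each term stabilize, so the limit is nonempty and there
is an exact solution $\gamma_m$.

By \eqref{hat}, the field $\delta_m=h^m\partial_h-\gamma_m$ commutes with
$\widehat Q$, and $\delta_m(h)=h^m$. As $m\ge1$ is arbitrary, this contradicts
Lemma \ref{le:finite}.
\end{proof}

Theorems \ref{th:upper} and \ref{th:lower} show that, for $d\ge3$, the least $k$
such that all germs of analytic singular foliations in dimension $d$ are induced
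by Lie $k$-algebroids is $d-2$ or $d-1$.

\section{Examples}

\begin{example}[Foliations of the line]\label{ex:line}
There are smooth singular foliations on $\R$ with no resolution by vector
bundles \cite{LLS}. Nevertheless, Theorem \ref{th:main} has no analogue for
$d=1$. Let $\mathcal P$ be the real polynomial ring in the variables
$f_i^{(j)}$, $1\le i\le r$, $j\ge0$, with the derivation
$\partial f_i^{(j)}=f_i^{(j+1)}$. Since
$$[f_i\partial,f_l\partial]=f_l'\,f_i\partial-f_i'\,f_l\partial\,,$$
the module $(f_1,\dots,f_r)\partial$ is a Lie--Rinehart algebra over
$\mathcal P$. Theorem \ref{th:LL}, applied to its Koszul resolution, gives a
vector field \eqref{Q} whose coefficients are differential polynomials in the
$f_i$. The identity $Q^2=0$ survives the substitution of arbitrary smooth
functions for the $f_i$, although exactness may not. Thus every singular
foliation on $\R$ with $r$ generators is induced by a Lie $r$-algebroid.
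\end{example}

\begin{example}[A connection hidden in a bracket]
The simplest case of Lemma \ref{le:finite} can be seen directly. Take $n=2$ and
a Lie algebroid of rank two with $\rho(e_i)=x_i\partial_h$. Its bracket must
have the form
$$[e_1,e_2]=\Gamma(x,h)\,(x_1e_2-x_2e_1)\,.$$
The function $\Gamma(0,h)$ does not depend on the choice of a frame with these
anchors. Under a change of coordinate $\tilde h=\varphi(h)$, with
$\tilde e_i=e_i/\varphi'$, we find
$$\widetilde\Gamma=\frac{\Gamma}{\varphi'}-\frac{\varphi''}{(\varphi')^2}\,.$$
So the bracket defines an affine connection on the line $x=0$, and the vector
fields preserving this connection form a space of dimension two. The foliation
itself is preserved by all vector fields $f(h)\partial_h$. Lemma \ref{le:finite}
says that a comparable loss of symmetry occurs for every algebroid with fewer
than $n$ components, whatever their ranks.
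\end{example}

\end{document}
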